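\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{braket}

\begin{document}

\title{No Firewalls without a Large Hidden System: An Exact Condition for Many Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stoltenberg and Albrecht showed in a toy model that a black hole needs no firewall if it is maximally entangled with a large, permanently inaccessible system. They asked whether other black holes could replace that system. We settle this question, at the same level of modeling, for any finite population of holes with any causal structure. We find the necessary and sufficient condition for a unitary $S$-matrix to return $k$ units of quantum information, using $s$ units of inaccessible entanglement, while every infalling observer finds an exact vacuum. The condition depends on the causal chains of Hawking modes rather than on how much radiation an observer can collect. Two suitably entangled holes in causal contact need no inaccessible system, whereas a hole that outlives all others does need one. If stretched horizons can interact, three holes formed from ordinary matter in a pure state can return all of its information without firewalls. For $k=0$ we also find the optimal tradeoff between entanglement and firewall probability.
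\end{abstract}

\maketitle

\section{Introduction and Background}

Hawking found that black holes decay into apparently thermal radiation, and concluded that they destroy quantum information~\cite{Hawking}. Black hole complementarity~\cite{STU} aims to avoid this conclusion by demanding consistency only of what a single observer can see. We will use its postulates in the following short form.

\medskip\noindent
Postulate 1: Infalling matter evolves unitarily into outgoing radiation.

\medskip\noindent
Postulate 2: Semiclassical field theory holds outside the stretched horizons.

\medskip\noindent
Postulate 3: The Bekenstein-Hawking entropy counts the states of a hole as seen from outside.

\medskip\noindent
Postulate 4: An infalling observer finds the vacuum at the horizon (``no drama'').
\medskip

Building on work of Mathur~\cite{Mathur}, Almheiri, Marolf, Polchinski and Sully (AMPS) argued that these postulates conflict~\cite{AMPS}. Unitarity entangles a late Hawking mode with the early radiation, and the vacuum entangles it with an interior partner. One observer can reach all three systems, so monogamy of entanglement requires a firewall in place of the vacuum.

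Stoltenberg and Albrecht~\cite{SA} observed that the conflict disappears if the hole starts out maximally entangled with a much larger system that no observer can ever access, such as a de Sitter stretched horizon. Their solution has two costs besides the hidden system itself. The radiation carries no information, and the hole cannot have formed from ordinary matter, whose entropy is at most of order $M^{3/2}$ for a hole of mass $M$. They left open whether the horizons of other black holes, which eventually decay, could serve as the hidden system.

The case of a single hole is well understood. Braunstein, Pirandola and \.Zyczkowski~\cite{BPZ} and Page~\cite{Page13} followed initially entangled holes under random dynamics. Avery generalized Mathur's bound~\cite{Avery}, and Luo, Stoltenberg and Albrecht studied multipartite entanglement among the modes~\cite{LSA}. Maldacena and Susskind considered entangled pairs of holes, whose horizons are smooth or not according to what is done to the other hole~\cite{MS}. Other approaches limit what the observer can do~\cite{HH,IY}, or encode the interior in radiation she may hold~\cite{islands,EGH}. We do neither. Our observer can collect and process all the radiation in her causal past, and the interior partner must be independent of it.

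In this paper we determine exactly when a population of black holes evades the AMPS argument. The tools are known ones: the description of the interior by quantum error correction~\cite{VV}, quantum codes of distance two~\cite{Rains}, Mirsky's decomposition of a partial order~\cite{Mirsky}, and the entropy arguments behind quantum Singleton bounds~\cite{GHW}. Hayden and May obtained an exact causal criterion for a different task, the summoning of a quantum state~\cite{HM}. To our knowledge no such criterion has been given for firewalls.

\section{Toy Model for Many Evaporating Black Holes}
\label{sec:model}

Let $V$ be the set of all $W$ Hawking modes emitted by a finite number of holes, each of which evaporates completely. Every mode is a $q$-state system (a qudit), where $q\geq3$ is a prime power. The two-state modes of~\cite{SA} can be grouped in pairs to give $q=4$. Logarithms and entropies $S$ are in base $q$, and $\pi$ is the maximally mixed state of a qudit. We model the vacuum of a mode $v$ and its partner $C$ by the Bell state
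\begin{equation}
\ket{\Phi}_{vC}=q^{-1/2}\sum_a\ket{a}_v\ket{a}_C .
\end{equation}
Thermal spectra are treated in the Appendix.

The infalling matter $K$ consists of $k$ qudits, maximally entangled with a reference $Q$. A further system $D'$ inside the holes shares a pure state $\ket{\phi}$ of entanglement entropy $s$ with an inaccessible system $D$. By Postulate 1 the final state is
\begin{equation}
\ket{\Psi}_{QVD}=\mathcal{S}\left(\ket{\Phi}^{\otimes k}_{QK}\otimes\ket{\phi}_{D'D}\right)
\label{state}
\end{equation}
for an isometry $\mathcal{S}$ from $KD'$ to $V$. Any other fixed initial data, including entanglement among the holes, are absorbed in $\mathcal{S}$. Inverting $\mathcal{S}$ recovers the matter from the radiation alone. We return to the dynamics behind $\mathcal{S}$, and to Postulate 3, in Section~\ref{sec:role}.

Write $u\prec v$ if mode $u$ can be delivered to an observer in time for her to fall in and test mode $v$. We idealize each test as an event in a fixed spacetime, so that $\prec$ is a partial order.\footnote{This is reasonable if the holes are much farther apart than the scrambling time $M\log M$, after which a partner is out of reach of a new observer~\cite{HP}. All the radiation from one hole in such a time can be treated as a single mode with large $q$.} A totally ordered set of modes, such as the modes of one hole, is called a chain. Let $P_v=\{u:u\prec v\}$.

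The observer who tests $v$ may hold $X_v=QP_v$. Let $Y_v$ be everything other than $v$ and $X_v$. On a slice close to the past light cone of $v$, the modes in $Y_v$ have not yet been emitted. Thus $Y_v$ describes the combined stretched horizons and hidden system, and as in~\cite{SA} we look for the partner there. The firewall probability of $v$ is
\begin{equation}
p_v=1-\max_\Lambda\bra{\Phi}(\mathrm{id}\otimes\Lambda)(\rho_{vY_v})\ket{\Phi},
\label{pv}
\end{equation}
where $\Lambda$ runs over quantum channels from $Y_v$ to $C$. Postulate 4 says that every $p_v$ vanishes. We recall in the Appendix that
\begin{equation}
p_v=0\quad\Longleftrightarrow\quad\rho_{vX_v}=\pi\otimes\rho_{X_v},
\label{decouple}
\end{equation}
and that in general
\begin{align}
S(v|X_v)&\geq1-g(p_v),\label{fano}\\
g(p)&=-p\log\frac{p}{q^2-1}-(1-p)\log(1-p).\nonumber
\end{align}
Here $0\leq p_v\leq1-q^{-2}$, and on this range $g$ increases from $0$ to $2$.

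Two examples with $k=s=0$ show what several holes make possible. If there are only two modes and they are causally unrelated, we can put them in a Bell state. The radiation is then pure, yet neither observer can obtain the other mode in time. For a less obvious case take $q=3$, and let one mode $A$ precede three mutually unrelated modes $B_1,B_2,B_3$. Now $A$ cannot form a Bell pair with any other mode. However, in the state
\begin{equation}
\frac13\sum_{x,y\in\mathbb{F}_3}\ket{x}_A\ket{y}_{B_1}\ket{y+x}_{B_2}\ket{y+2x}_{B_3},
\label{four}
\end{equation}
familiar from secret sharing~\cite{CGL}, every pair $AB_i$ is maximally mixed, so Eqn.~\ref{decouple} holds for all four modes.\footnote{No such state exists for four qubits~\cite{HS}. This is why we exclude $q=2$.} The late modes purify the early one jointly, although none is correlated with it individually.

To state the general answer, define the depth $d(v)$ as the number of modes in the longest chain that begins at $v$. Let $h$ be the largest depth. The $n_m$ modes of depth $m$ form a \emph{layer}, and
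\begin{equation}
u_m=n_1+\dots+n_m
\end{equation}
counts the modes in the last $m$ layers. We have $u_0=0$, $u_m\geq m$ for $m\leq h$, and $u_m=W$ for $m\geq h$. Since $u\prec v$ implies $d(u)>d(v)$, the past of a mode lies entirely in deeper layers.

\medskip\noindent
\textbf{Result 1:} \emph{For any finite partial order and any integers $k,s\geq0$, a state of the form in Eqn.~\ref{state} with $p_v=0$ for every mode exists if and only if}
\begin{equation}
k+2h-W\;\leq\; s\;\leq\; W-k
\label{cond1}
\end{equation}
\emph{and}
\begin{equation}
s\;\geq\;\max_{0\leq m\leq h}\,(2m-u_m).
\label{cond2}
\end{equation}

For $k=0$ the right side of Eqn.~\ref{cond2} is exactly the least inaccessible entanglement that removes all firewalls. It vanishes when every final run of layers has an average width of at least two. The size of $P_v$ plays no direct role, and an observer may hold nearly all the radiation.

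The first inequality in Eqn.~\ref{cond1} has the form of the entanglement-assisted Singleton bound for a code that corrects $h$ erasures~\cite{GHW}. Our requirement is a different one, and Eqn.~\ref{cond2} has no counterpart there.

\section{When the Postulates Are Consistent}

\subsection{Necessity}
\label{sec:nec}

Since $Q$ and $D$ are uncorrelated and $\ket{\Psi}$ is pure,
\begin{equation}
k+s=S(QD)=S(V)\leq W .
\end{equation}
Next take any chain $L=\{v_1\prec\dots\prec v_m\}$ and put $P=P_{v_1}$. The system $QPv_1\cdots v_{i-1}$ is part of $X_{v_i}$. Strong subadditivity and Eqn.~\ref{fano} therefore give
\begin{equation}
S(QPL)\geq S(QP)+m-\sum_{v\in L}g(p_v).
\end{equation}
By the Araki-Lieb inequality, each of the remaining $|V\setminus P|-m$ modes can lower the entropy by at most one. Using $S(QV)=S(D)=s$ we obtain
\begin{equation}
s\geq S(QP)+2m-|V\setminus P|-\sum_{v\in L}g(p_v).
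\label{chain}
\end{equation}
For a longest chain, $P$ is empty and $S(Q)=k$. If all $p_v$ vanish this gives $s\geq k+2h-W$, which completes Eqn.~\ref{cond1}.

For Eqn.~\ref{cond2} we must choose the chain more carefully. For $\gamma\geq0$ define
\begin{equation}
G(\gamma)=\max_{0\leq m\leq h}\left[(2-\gamma)m-u_m\right].
\label{G}
\end{equation}
Suppose $G(\gamma)>0$, and let $m$ be the smallest maximizer. The bracket increases strictly from $m-1$ to $m$, so $n_m<2-\gamma$. Layer $m$ therefore consists of a single mode $v$.

Any mode $u$ with $d(u)>m$ begins a chain whose members have depths $d(u),d(u)-1,\dots,1$. That chain must pass through $v$, so $u\prec v$. Hence $P_v$ consists of exactly the modes deeper than $v$, and
\begin{equation}
|V\setminus P_v|=u_m .
\label{neck}
\end{equation}
Suppose that every mode has firewall probability at most $p$, where $p\leq1-q^{-2}$. We take $\gamma=g(p)$ and apply Eqn.~\ref{chain} to a longest chain beginning at $v$. Since $S(QP_v)\geq0$,
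\begin{equation}
s\geq G\big(g(p)\big).
\label{lower}
\end{equation}
This holds trivially when $G=0$. Setting $p=0$ gives Eqn.~\ref{cond2}. None of these steps required $s$ to be an integer or $\ket{\phi}$ to be maximally entangled.

\subsection{Emitting one layer}

The construction uses a standard code that generalizes Eqn.~\ref{four}. For $n\geq2$ choose nonzero $c_1,\dots,c_n\in\mathbb{F}_q$ with $\sum_ic_i=0$, which is possible because $q>2$. The strings $z\in\mathbb{F}_q^n$ with $\sum_ic_iz_i=0$ form a vector space containing $(1,\dots,1)$. This space splits into $q^{n-2}$ cosets $x$ of the line through $(1,\dots,1)$. We use these cosets to label a basis of $n-2$ qudits, and define the isometry
\begin{equation}
E_n\ket{x}=q^{-1/2}\sum_{z\in x}\ket{z}.
\end{equation}

Fix a position $i$. Since $c_i\neq0$, the other $n-1$ entries of $z$ are arbitrary and determine $z$. Within a coset, $z_i$ takes each value once. The other entries are thus in one-to-one correspondence with the pairs $(z_i,x)$. This relabeling is a unitary on the other $n-1$ qudits, and it takes
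\begin{equation}
E_n\ket{x}\;\longmapsto\;\ket{\Phi}_{iC}\otimes\ket{x}.
\label{code}
\end{equation}
So a layer of $n$ modes can carry away $n-2$ qudits, while each mode taken alone is maximally mixed and uncorrelated with any system outside the layer.

\subsection{Sufficiency}
\label{sec:suff}

First let $s=0$. We introduce a register $H$, which initially holds the matter $K$, and emit the layers in the order $m=h,h-1,\dots,1$. Suppose $H$ currently has $e$ qudits.

If $n_m=1$, we create a Bell pair, emit one member and add the other to $H$. If $n_m\geq2$, we remove $\min(e,n_m-2)$ qudits from $H$, pad them with qudits in the state $\ket{0}$ to a total of $n_m-2$, apply $E_{n_m}$ and emit the output.

In both cases each new mode is maximally mixed and uncorrelated with the joint system formed by $Q$ and all deeper layers. Later steps act only on $H$ and do not change this. The deeper layers contain $P_v$, so the product condition in Eqn.~\ref{decouple} holds for every $v$.

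It remains to show that nothing is left in $H$. Each step has the effect
\begin{equation}
e\;\longrightarrow\;\max(0,\,e+\Delta),\qquad\Delta=2-n_m .
\label{rec}
\end{equation}
By induction on the number of steps, the final value of such a recursion is the larger of two quantities. One is the initial value plus the sum of all the $\Delta$'s. The other is the largest sum of $\Delta$'s over a final run of steps, possibly empty. Thus
\begin{equation}
e_{\rm final}=\max\Big\{k+2h-W,\ \max_{0\leq m\leq h}(2m-u_m)\Big\}.
\label{efinal}
\end{equation}
This vanishes when Eqns.~\ref{cond1} and~\ref{cond2} hold with $s=0$. The steps then compose to the required isometry from $K$ to $V$.

For $s>0$ we enlarge the order by a chain of $s$ extra qudits, unrelated to every mode of $V$. The enlarged order has
\begin{gather}
W'=W+s,\qquad h'=\max(h,s),\nonumber\\
u'_m=u_m+\min(m,s).
\end{gather}
By Eqn.~\ref{cond1}, $k+2h'-W'\leq0$ whether $h'=h$ or $h'=s$. For $s<m\leq h$, Eqn.~\ref{cond2} gives $2m-u'_m\leq0$. For $m\leq s$ we have $2m-u'_m=m-u_m\leq0$, because either $m\leq h$ or $u_m=W\geq s$. The construction therefore empties $H$ on the enlarged order.

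Call the extra qudits $D$. They lie in different layers, and each is uncorrelated with the joint system of $Q$ and the earlier ones. So $QD$ is maximally mixed. A pure state of $QVD$ with this property has the form of Eqn.~\ref{state} with $\ket{\phi}=\ket{\Phi}^{\otimes s}$, since its Schmidt decomposition defines $\mathcal{S}$. Emitting $D$ was only a device for finding this state, and $\mathcal{S}$ does not act on $D$. This proves Result 1.

\subsection{Allowing some drama}

When $s$ is too small, Eqn.~\ref{lower} bounds the firewall probability from below. For $k=0$, the case considered in~\cite{SA}, that bound is sharp up to a term much smaller than $h$.

\medskip\noindent
\textbf{Result 2:} \emph{Let $k=0$, $h\geq2$ and $0\leq p\leq1-q^{-2}$. The least $s$ for which all $p_v\leq p$ can be achieved satisfies}
\begin{equation}
0\leq s_{\min}-G\big(g(p)\big)\leq O(\sqrt h\,\log h),
\end{equation}
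\emph{with a constant that depends only on $q$.}
\medskip

Only the upper bound needs proof. Extend $E_n$ to a unitary $T_n$ by adding an input letter $\mu$ with $q^2$ values, so that $T_n\ket{0}\ket{x}=E_n\ket{x}$. By Eqn.~\ref{code}, the projector onto the range of $E_n$ becomes the vacuum projector for $iC$ under the relabeling, for every position $i$. If we emit a layer with $T_n$, each of its modes therefore fails this vacuum test with probability $\Pr(\mu\neq0)$.

For a layer of one mode we use $T_2$ and keep the second output in $H$. That output can be recovered from $Y_v$ by undoing the later steps. Thus $p_v\leq\Pr(\mu\neq0)$ in all cases.

We now use the letters to carry extra qudits out of $H$. Let $b=q^\ell$ be the smallest power of $q$ with $b\geq\sqrt h$, and let $t=\lfloor pb\rfloor$. The number of words of $b$ letters with exactly $t$ nonzero letters is
\begin{equation}
\binom bt(q^2-1)^t\geq\frac{q^{\,b\,g(t/b)}}{b+1}.
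\end{equation}
Let $r$ be the integer part of the logarithm of this number. Concavity of $g$ gives $g(t/b)\geq g(p)-g(1/b)$, so
\begin{equation}
b\,g(p)-O(\log b)\leq r\leq2b .
\label{rbound}
\end{equation}

Group the layers into blocks of $b$, using $\mu=0$ for any left over. Before each block, remove $\min(e,r)$ qudits from $H$, pad them to $r$, and map their basis states to distinct words. Then add $\ell$ qudits to $H$ in a uniform superposition of their $b$ basis states, and use them to control a cyclic shift of the word. The letters of the shifted word are fed to the layers of the block.

Different pairs of shift and word give orthogonal states, and for each word exactly $t$ shifts put a nonzero letter in a given place. Every layer in the block therefore has $\Pr(\mu\neq0)=t/b\leq p$.

We identify the final register with $D$. For $k=0$ any pure state of $VD$ has the form of Eqn.~\ref{state}, and $s\leq e_{\rm final}$. The size of $H$ follows Eqn.~\ref{rec} from $e=0$, with additional steps $\Delta=-r$ and $\Delta=\ell$ before each block. A final run of steps containing $m$ layers includes at least $m/b-2$ of the former and at most $h/b$ of the latter. Its sum is at most
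\begin{equation}
2m-u_m-r\left(\frac mb-2\right)+\frac{\ell h}{b}.
\end{equation}
By Eqn.~\ref{rbound} this is at most $G(g(p))+O(b+h\log b/b)$, which proves Result 2.

\section{Black Holes as Each Other's Hidden System}
\label{sec:ex}

For a single hole that emits $N$ modes we have $W=h=N$, and Eqn.~\ref{cond1} allows only $k=0$ and $s=N$. The maximally entangled, information-free hole of~\cite{SA} is thus the only solution. The situation changes as soon as there are more holes.

Consider $n\geq2$ identical holes that evaporate in step, so that the $j$th mode of one hole can precede the $j'$th mode of another only if $j<j'$. Their separation can be far smaller than their lifetime. Here $h=N$ and every layer has width $n$, so Eqn.~\ref{cond2} is automatic. With no inaccessible system the condition is
\begin{equation}
k\leq(n-2)N .
\label{sync}
\end{equation}
Two holes can produce pure radiation without firewalls, and three can also return $N$ qudits of information. All the radiation may end up in one laboratory. Permanent inaccessibility is therefore unnecessary.

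Suppose instead that one hole emits its last $N_f$ modes in the causal future of all other modes. Then $u_m=m$ for $m\leq N_f$, and Eqn.~\ref{lower} gives
\begin{equation}
s\geq\big(1-g(p)\big)N_f .
\end{equation}
With $s=0$, some mode has $g(p_v)\geq1$. This holds however many other holes there were and however they were entangled.

Finally, let cosmological horizons divide the holes into groups that cannot communicate, emitting $N_1\geq N_2\geq\cdots$ modes. Take the worst case, in which each group is a chain. Then $u_m=\sum_i\min(m,N_i)$, so $2m-u_m$ is convex and is largest at $m=0$ or $m=N_1$. Result 1 reduces to
\begin{equation}
k+N_1-\sum_{i\geq2}N_i\;\leq\;s\;\leq\;W-k .
\label{groups}
\end{equation}
For $k=s=0$, no group may emit more than half of the radiation. Each group is then maximally mixed, so the same state works for every ordering within the groups.

In this last case typical states nearly attain the bound. Take $k=0$, let $D$ have $s$ qudits, and draw the state of $VD$ from the Haar measure. For a subsystem of dimension $a$ with complement of dimension $a'$, the mean purity is $(a+a')/(aa'+1)$~\cite{Lubkin}. By the Cauchy-Schwarz inequality, the mean trace norm of its deviation from the maximally mixed state is at most $\sqrt{a/a'}$. Applying this to each group and using Uhlmann's theorem, the mean of every $p_v$ is at most $q^{(2N_1-W-s)/2}$.

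For holes in close causal contact, by contrast, the states we need are special. A late mode has most of the radiation in its past, and in a typical state with $s=0$ it would be entangled with that radiation~\cite{Page93}.

\section{The Role of Measurement and Interactions}
\label{sec:role}

\subsection{Measurements}

In~\cite{SA}, measuring the radiation that forms the hole can project it onto a pure state and so ``teleport'' a firewall into it. This cannot be done with the matter $K$ in the states of Result 1. The channel $\Lambda$ leaves $vC$ in a pure state that factors from $QP_v$, so no outcome of any measurement on $QP_v$ disturbs it, however unlikely the outcome. Projecting $Q$ prepares an arbitrary pure state of $K$. A single choice of partner operators therefore gives the vacuum for every state of the matter and every record of the accessible radiation.

\subsection{Independent and interacting horizons}

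For $k=0$ our solutions need no interaction between the holes. Give each hole one qudit for each mode it will emit, prepare the holes and $D$ in the state $\ket{\Psi}$, and let each hole release its qudits in order. This is the toy evaporation of~\cite{SA} applied to each hole separately, and it satisfies Postulate 3 in the same way. Eqn.~\ref{cond2} thus answers the question of that paper under its own assumptions.

Independent evaporation can do no more than this. If a hole evolves by its own isometry, we can apply Section~\ref{sec:nec} to its $N$ modes alone, counting the other holes as part of $D$. It must then carry no matter information and have initial entanglement $N$. In particular its emission must be reversible, with no more entropy in the radiation than the hole loses.

The solutions with $k>0$, or with initially unentangled holes, therefore require the stretched horizons to interact. Such interactions are contemplated in a footnote of~\cite{SA}. For $s=0$, Section~\ref{sec:suff} gives an explicit evolution of this kind, with $H$ shared among the horizons. It never acts on radiation that has already left.

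This evolution can accommodate irreversible emission. Let the radiation carry $\beta$ times the entropy that the hole loses, where $\beta\approx1.4847$ for photons and gravitons~\cite{Page13}. After $j$ layers, $n$ holes evaporating in step have total Bekenstein-Hawking entropy $n(N-j)/\beta$, while $H$ holds $\max(0,k-j(n-2))$ qudits. The first expression is linear in $j$ and the second is convex, so it suffices to compare them at $j=0$ and $j=N$. The register fits in the horizons at all times, and the evaporation is complete and free of firewalls, exactly when
\begin{equation}
k\leq N\min\left(n-2,\ n/\beta\right).
\end{equation}
Ordinary matter has $k\lesssim N^{3/4}$, so three large holes suffice. To accommodate every joint microstate we need $k=nN/\beta$, and hence $n\geq2\beta/(\beta-1)\approx6.13$. Seven holes suffice for this, and six do not.

\section{Discussion and Conclusions}

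We have found exactly when monogamy of entanglement forces a firewall on a population of evaporating black holes. In our construction the hidden system enters as one more chain of modes, on the same footing as a black hole. Other holes can replace it precisely when $u_m\geq2m$ for all $m\leq h$. With interacting horizons, such a population can return $W-2h$ qudits of information and no more. A hidden system raises the maximum to $W-h$, attained at $s=h$.

These are consistency results for a toy model, and we have not shown that gravity selects the required states or dynamics. With independent horizons, the holes need the same maximal initial entanglement as in~\cite{SA}, which ordinary collapse does not supply. With interacting horizons they do not, but the $S$-matrix then fails to factorize between separated holes. In both cases the partner of a mode may be encoded outside its own hole. Like~\cite{SA}, we do not address the counting argument of Marolf and Polchinski~\cite{MP}.

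We have also held the causal order fixed. An experimenter who could delay one hole until its neighbors had gone would change the order, and Result 1 would have to be applied to the new one. Holes separated by cosmological horizons are protected from this, and for them a typical entangled state suffices once Eqn.~\ref{groups} holds with a small margin at $k=0$. They are the most natural setting in which black holes could hide each other's entanglement.

\section*{Appendix}

\subsection{Entanglement and the Vacuum}

We derive Eqns.~\ref{decouple} and~\ref{fano} from standard facts about purifications and entropy~\cite{Wilde}, dropping the subscripts on $X$ and $Y$. The state of $vXY$ is pure.

If $p_v=0$, a channel on $Y$ puts $vC$ in the pure state $\ket{\Phi}$, which must factor from $X$. The channel does not change $\rho_{vX}$, so $\rho_{vX}=\pi\otimes\rho_X$. Conversely, this product state is purified by $\ket{\Phi}_{vC}$ times a purification of $\rho_X$. Purifications are unique up to an isometry on the purifying system, and that isometry supplies $\Lambda$.

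A channel that outputs $\pi$ gives overlap $q^{-2}$ in Eqn.~\ref{pv}, so $p_v\leq1-q^{-2}$. For the optimal channel, purity and data processing give
\begin{equation}
S(v|X)=-S(v|Y)\geq-S(v|C).
\end{equation}
Average $\rho_{vC}$ over the local unitaries $U\otimes U^*$. By concavity this does not lower $S(v|C)$. The averaged state has one eigenvalue $1-p_v$, has $q^2-1$ eigenvalues $p_v/(q^2-1)$, and has marginal $\pi$ on $C$. Hence $S(v|C)\leq g(p_v)-1$, which is Eqn.~\ref{fano}.

\subsection{Thermal Modes}

Result 1 does not depend on the flat spectrum at leading order. Fix a finite partial order. Let each $v$ now be a burst of $\nu$ copies of a finite-dimensional system whose Hawking state $\tau_v$ has entropy $w_v>0$. The vacuum in Eqn.~\ref{pv} is replaced by a purification of $\tau_v^{\otimes\nu}$. Define $W$, $d(v)$, $h$ and the size $w(\cdot)$ of a set by summing the weights $w_v$.

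We claim that a pair $k,s\geq0$ is the limit of the information and entanglement per copy, in a sequence of models with $\nu\to\infty$ and all $p_v\to0$, if and only if Eqn.~\ref{cond1} holds and
\begin{equation}
s\geq2d(v)-w(V\setminus P_v)\quad\text{for all }v.
\label{weighted}
\end{equation}
For unit weights this is equivalent to Eqn.~\ref{cond2}. Indeed $|V\setminus P_v|\geq u_{d(v)}$ always, and Eqn.~\ref{neck} gives equality at a maximizer whenever the maximum is positive.

If $p_v\to0$, then $\rho_{vX_v}$ approaches $\tau_v^{\otimes\nu}\otimes\rho_{X_v}$ in trace norm. The Alicki-Fannes continuity bound~\cite{AF}, which involves only the dimension of $v$, shows that $S(v|X_v)$ and $S(v)$ both equal $\nu w_v+o(\nu)$. The bound $S(V)\leq\sum_vS(v)$ and the derivation of Eqn.~\ref{chain}, applied to a heaviest chain from each $v$, then give the weighted inequalities.

For the converse fix a small $\delta>0$ and put $N_v=\lfloor\nu(w_v-\delta)\rfloor$. In its product eigenbasis, $\tau_v^{\otimes\nu}$ is uniform on each class of strings with given letter frequencies. The classes whose empirical entropy is within $\delta/2$ of $w_v$ carry probability $1-o(1)$. There are polynomially many of them, and their sizes lie between $q^{\nu(w_v-\delta/2)}/\mathrm{poly}(\nu)$ and $q^{\nu(w_v+\delta/2)}$~\cite{Wilde}.

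Cut each such class into sets of $q^{N_v}$ strings and discard the remainder, which is a vanishing fraction. This shows that $\tau_v^{\otimes\nu}$ is within $o(1)$ in trace norm of an isometric image of $\pi^{\otimes N_v}\otimes\sigma_v$. Here $\sigma_v$ is a distribution on the sets, with entropy $O(\delta\nu)$.

Now replace each burst by a chain of $N_v$ qudits. For this order, with parameters $\tilde W$ and $\tilde h$, Result 1 allows a nonempty interval of entanglements whenever the information is at most $\tilde W-\tilde h$, because $2m-u_m\leq\tilde h$. This threshold and the endpoints of the interval differ by $O(\delta\nu)$ from $\nu$ times their weighted values. There is therefore an allowed integer pair within $O(\delta\nu)$ of $(\nu k,\nu s)$.

Apply Result 1 to that pair, purify each $\sigma_v$ independently in an extra part of $D$, and embed each chain together with its $\sigma_v$ into the burst. Each burst is then exactly uncorrelated with $X_v$, and its state is within $o(1)$ of $\tau_v^{\otimes\nu}$. Uhlmann's theorem gives $p_v\to0$. The extra entanglement is $O(\delta\nu)$, and letting $\delta\to0$ slowly proves the claim.

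\end{document}
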